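# The sharp Hölder threshold for self-stabilizing processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer and Lévy Véhel constructed processes that near each time $t$ look like an $\alpha(Z_t)$-stable motion, as limits of truncated Poisson sums. They assumed that $\alpha$ has a bounded continuous derivative. We prove that the construction converges, to the pathwise unique solution of the limiting equation, whenever $\alpha$ is Hölder continuous with the variable exponent $\min\{1,1/\alpha(x)\}$. This exponent is optimal at every stability index in $(0,2)$. Below it, every Weierstrass-type index function makes the sums diverge, and the limiting equation has no strong solution.

## 1. Introduction

Throughout, $0<a<b<2$ and $\alpha:\mathbb R\to[a,b]$ is continuous. Enlarging $b$, we assume $b>1$. Put
$$h=1/\alpha,\qquad g(x,y)=\operatorname{sgn}(y)|y|^{-h(x)},\qquad \|f\|_T=\sup_{0\le t\le T}|f(t)|.$$
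Let $N$ be a Poisson random measure on $(0,\infty)\times\mathbb R$ with Lebesgue intensity, and let $\tilde N$ be its compensated version. We call $y$ the *mark* of an atom $(t,y)$. The sums of Falconer and Lévy Véhel are
$$Z^n_t=z_0+\sum_{(s,y)\in N:\ s\le t,\ |y|\le n}g(Z^n_{s-},y).\tag{1}$$
The limiting equation is
$$Z_t=z_0+\int_0^t\!\!\int_{|y|\le1}g(Z_{s-},y)\,N(ds,dy)+\int_0^t\!\!\int_{|y|>1}g(Z_{s-},y)\,\tilde N(ds,dy).\tag{2}$$
Since $g$ is odd in $y$, the cut at $1$ can be moved to any $R\ge1$.

A *solution* is a càdlàg process satisfying (2), adapted to a filtration $(\mathcal F_t)$ for which $N$ is a Poisson random measure. It is *strong* if it is adapted to the augmented filtration of $N$. For a constant index $\alpha_0$, the solution from $0$ is the non-normalised symmetric stable motion $L^0_{\alpha_0}$.

### Previous results

**The construction.** Suppose $\alpha$ is $C^1$ with bounded derivative. Falconer and Lévy Véhel [9, Theorems 3.3 and 3.6] proved that the sums (1) converge, almost surely along a subsequence, and that the limit has local form $L^0_{\alpha(Z_t)}$. They treated indices below $1$ in [8].

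**Lipschitz indices.** For locally Lipschitz $\alpha$, strong existence and pathwise uniqueness follow from the classical theory; see [4, Theorem 4.1], Tsuchiya [16] and Yang [17]. Tangent stable processes were obtained in the Lipschitz setting in [2, 17]. To my knowledge this is the weakest regularity under which (2) was known to be strongly well posed. The non-Lipschitz criteria of Li–Mytnik and Li–Pu [13, 14] require $x\mapsto x+g(x,y)$ to be nondecreasing. Since $g$ is odd in $y$, that forces $\alpha$ to be Lipschitz.

**Uniqueness in law.** Bass [3] proved that the martingale problem for the jump kernel $|u|^{-1-\alpha(x)}du$ is well posed if $\alpha:\mathbb R\to[a,b]$ is Dini continuous; see also [4, Theorem 5.3] and [11]. This does not decide whether (1) converges.

**Constant index.** For the multiplicative equation $dX=\sigma(X_-)\,dL^0_{\alpha_0}$ with $\alpha_0>1$, Komatsu [12] proved pathwise uniqueness for $1/\alpha_0$-Hölder $\sigma$; see [10, 15] for later developments. Bass, Burdzy and Chen [5] gave counterexamples at every exponent below $\min\{1,1/\alpha_0\}$, following Barlow's Brownian examples [1]. These arguments use the fact that the difference of two solutions has an exactly stable jump kernel of fixed index. For (2) the kernel is not stable, and the index moves with the solution.

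### New results

**Theorem 1.** *Suppose that for each $M$ there is $C_M$ such that*
$$|\alpha(x)-\alpha(x')|\le C_M|x-x'|^{\min\{1,\,1/\alpha(x)\}}\qquad(|x|,|x'|\le M).\tag{H}$$

*(a) Equation (2) has a strong solution $Z$, and pathwise uniqueness holds. For every $T$, $\|Z^n-Z\|_T\to0$ in probability, hence almost surely along a subsequence.*

*(b) The process $Z$ is self-stabilizing at every finite stopping time $S$. That is, almost surely the conditional law given $\mathcal F_S$ of*
$$\Big(r^{-1/\alpha(Z_S)}(Z_{S+ru}-Z_S)\Big)_{0\le u\le1}$$
*converges in $D[0,1]$, as $r\downarrow0$, to the law of $L^0_{\alpha(Z_S)}$.*

Condition (H) is at the critical exponent itself, and $\alpha$ may cross the value $1$.

Write $\operatorname{osc}_I\alpha=\sup_I\alpha-\inf_I\alpha$. We say that $\alpha$ has *exact exponent $\gamma$ near $x_0$* if $\operatorname{osc}_I\alpha=|I|^{\gamma+o(1)}$ as $|I|\to0$, uniformly over intervals $I$ in some neighbourhood of $x_0$.

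**Theorem 2.** *Suppose that $\alpha$ has exact exponent $\gamma$ near some point $x_0$, where $0<\gamma<\min\{1,1/\alpha(x_0)\}$. Let $z_0\in\mathbb R$ and $T>0$.*

*(a) There is $c>0$ such that $\mathbb P(\|Z^m-Z^n\|_T>c)\ge c$ for all large $n$ and all $m\ge2n$. So no subsequence of (1) converges in probability for $\|\cdot\|_T$. If $z_0=x_0$, every deterministic subsequence almost surely fails to converge uniformly on $[0,T]$.*

*(b) Equation (2) has solutions on a suitable probability space, and pathwise uniqueness fails.*

*(c) If $\alpha$ is also uniformly Hölder continuous on $\mathbb R$, then (2) has no strong solution.*

**Corollary 3.** *Let $0<\gamma<1$, and suppose $\operatorname{osc}_I\alpha\asymp|I|^\gamma$ for all intervals with $|I|\le1$. For any $z_0$, each of the following holds if and only if*
$$\gamma\,\inf\alpha\ge1:$$
*locally uniform convergence of (1) in probability; pathwise uniqueness for (2); existence of a strong solution of (2).*

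Such functions exist with range arbitrarily close to any $\alpha_0\in(0,2)$; see Section 6. So the exponent in (H) cannot be lowered at any stability index. We do not determine the optimal logarithmic correction to (H).

The proof of Theorem 1 starts from Komatsu's idea of mollifying $|z|^{\alpha-1}$. The new observation is that the difference of two solutions has a slightly larger effective index than the solutions themselves. This leaves room for a logarithmic factor in the test function, which gives the critical exponent. We handle the moving index with a quadratic penalty, as in the theory of viscosity solutions [7]. Theorem 2 is inspired by [1, 5] and is proved through an occupation-time estimate.

## 2. Preliminaries

For $1\le n\le\infty$, a *level-$n$ process* is a solution of (2) with $g$ replaced by $g1_{\{|y|\le n\}}$. For finite $n$ it is given by (1).

### Basic bounds

Let $X$ be a process of any level. The contribution $M^R$ of the marks $|y|>R\ge1$ is a martingale, and Doob's inequality gives
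$$\mathbb E\|M^R\|_T^2\le CTR^{1-2/b}.\tag{3}$$
Each of the finitely many marks $|y|\le1$ before time $T$ contributes at most $|y|^{-1/a}$ in absolute value. Hence $\|X\|_T$ is bounded in probability, uniformly in the level.

Let $S$ be a finite stopping time and $0<r\le1$. If $\alpha\le s<2$ on $[X_S-r,X_S+r]$, then
$$\mathbb P\Big(\sup_{u\le t}|X_{S+u}-X_S|>r\ \Big|\ \mathcal F_S\Big)\le C_s\,t\,r^{-s}.\tag{4}$$
Indeed, marks $|y|\le r^{-s}$ arrive at rate $2r^{-s}$. Until the exit time, the other marks give a martingale with variance rate at most $C_sr^{2-s}$.

### The difference of two processes

For $x,x'\in\mathbb R$ put
$$h_*=h(x)\wedge h(x'),\qquad\delta=|h(x)-h(x')|,\qquad k(y)=y^{-h_*}-y^{-h_*-\delta}.$$
Then
$$0\le k(y)\le\delta\,y^{-h_*}\log y\qquad(y\ge1).\tag{5}$$
Write $\Delta_uf(z)=f(z+u)+f(z-u)-2f(z)$. For $e^4\le R\le n\le m\le\infty$ define
$$\mathcal Kf(z)=\int_R^\infty\Delta_{k(y)}f(z)\,dy,$$
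$$\mathcal Ef(z)=\int_n^m\Delta_{y^{-h(x)}}f(z)\,dy-\int_n^\infty\Delta_{k(y)}f(z)\,dy.$$
Both operators depend on $(x,x')$, and
$$|\mathcal Ef|\le C\|f''\|_\infty\,n^{1-2/b}.\tag{6}$$

Let $X,X'$ have levels $m,n$ and the same noise, and put $D=X-X'$. Call an atom *large* if $|y|\le R$. Let $f\in C^2$ have bounded first and second derivatives. By Itô's formula, $f(D_t)$ is the sum of its initial value, its jumps at large atoms, a martingale, and
$$\int_0^t(\mathcal Kf+\mathcal Ef)(D_s)\,ds,$$
where the operators are evaluated at $(X_s,X'_s)$. When we apply this formula up to the time of a large atom, we omit that last jump.

If $\delta>0$, differentiation gives
$$\chi(y):=-\frac{yk'(y)}{k(y)}=h_*-\frac{\delta}{y^\delta-1}<h_*.$$
Since $1/t-1/2\le1/(e^t-1)\le1/t$ for $t>0$,
$$h_*-\frac1{\log y}\le\chi(y)\le h_*-\frac1{\log y}+\frac\delta2.\tag{7}$$
In particular $k$ is strictly decreasing on $[R,\infty)$. Its inverse $Y$ satisfies $-uY'(u)/Y(u)=1/\chi(Y(u))$.

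Let $H(u)=Y(u)-R$ for $0<u\le k(R)$, and $H(u)=0$ for $u>k(R)$. Fubini's theorem gives
$$\mathcal Kf(z)=\int_0^\infty\omega(u)H(u)\,du,\qquad\omega(u)=f'(z+u)-f'(z-u).\tag{8}$$
This holds whenever $f$ is locally absolutely continuous and is $C^2$ near $z$.

### An integral

For $0<r<1$ and $r<s<2$ let
$$\Theta(r,s)=\int_0^\infty\Big[(1+v)^{r-1}-\operatorname{sgn}(1-v)|1-v|^{r-1}\Big]v^{-s}\,dv.$$
The integral converges absolutely. The bracket is $O(v)$ for $v\le1/2$, uniformly in $r$. For $f=|\cdot|^r$ and $z\ne0$,
$$\int_0^\infty\omega(u)u^{-s}\,du=r\,\Theta(r,s)|z|^{r-s}.\tag{9}$$

For $s<1$, $\Theta(r,s)$ is the combination of beta integrals $\mathrm B(1-s,s-r)-\mathrm B(1-s,r)+\mathrm B(r,s-r)$. The reflection formula turns this into
$$\Theta(r,s)=\frac4\pi\,\Gamma(1-s)\cos\frac{\pi s}2\cdot\Gamma(r)\sin\frac{\pi r}2\cdot\Gamma(s-r)\cos\frac{\pi(s-r)}2.$$
By analytic continuation the formula holds for $r<s<2$, with a removable singularity at $s=1$. Hence
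$$\Theta(r,s)=(1+r-s)\,Q(r,s),\tag{10}$$
where $Q$ is smooth and strictly positive on $\{0\le r<1,\ r<s<2\}$.

### Mollification

Fix a smooth even probability density $\rho$ with support $[-1,1]$, nonincreasing on $[0,1]$. Put $f^\eta(z)=\int f(z-\eta v)\rho(v)\,dv$.

Call $f$ *admissible* if it is even and continuous, $f(0)=0$, and it is concave and nondecreasing on $[0,\infty)$. Then $|f(z)-f(z')|\le f(z-z')$, and $f(tu)\le tf(u)$ for $t\ge1$. It follows, with constants depending only on $\rho$, that
$$c\,f(|z|\vee\eta)\le f^\eta(z)\le2f(|z|\vee\eta),\qquad|(f^\eta)^{(i)}|\le Cf(\eta)\eta^{-i}\quad(i=1,2).\tag{11}$$
The two derivative bounds give
$$|\Delta_uf^\eta(z)|\le Cf(\eta)(u/\eta)^s\qquad(u\ge0,\ 1\le s\le2).\tag{12}$$

## 3. Superharmonic functions with a logarithmic gain

Let $\ell=\ell(z)=\log(1/|z|)$ and $t_0=1-b/2$. For $0\le p\le b-1$ define
$$f_{p,j}(z)=\int_0^{t_0}|z|^{p+t}t^{j-1}\,dt,\qquad\phi_p=f_{p,3},\qquad\psi=f_{0,12}.$$
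These functions are admissible, since $p+t\le b/2<1$. Uniformly in $p$ and $0<|z|\le1/2$,
$$\phi_p(z)\asymp|z|^p\ell^{-3},\qquad\psi(z)\asymp\ell^{-12}.\tag{13}$$

**Lemma 4.** *For every $A\ge1$ there are $R\ge e^4$ and $z_*\in(0,1/2)$ with the following property. Put $\beta=(1/h_*-1)_+$. If $0<|z|\le z_*$ and $\delta\le A|z|^{1/(1+\beta)}$, then*
$$\mathcal K\psi(z)\le0,\qquad\mathcal K\phi_p(z)\le0\quad\text{for all }p\in[0,b-1]\text{ with }p\le\beta+2\ell^{-2}.$$

*Proof.* We may assume $z>0$ and $\delta>0$. Choose $R\ge e^4$ with $A\log R\le R$. If $\beta=0$, then (5) gives $k(y)\le z$ for all $y\ge R$, and the claim follows from concavity.

Assume $\beta>0$, so that $1/h_*=1+\beta$. All estimates below hold for $\ell$ larger than a constant depending only on $A$ and $b$.

*Step 1: the effective index.* Put $u_0=ze^{-\sqrt\ell}$. If $y\ge R$ and $k(y)\ge u_0$, then (5) gives
$$\log y\le\beta\ell+2\big(\sqrt\ell+\log A+\log\log y\big).$$
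This implies first $\log y\le C\ell$, and then $\log y\le\beta\ell+3\sqrt\ell$. By (7) and the convexity of $t\mapsto1/t$, for these $y$,
$$\frac1{\chi(y)}\ge s_*:=1+\beta+\frac{(1+\beta)^2}{\beta\ell+3\sqrt\ell}-2\delta.$$

Let $c_1=(2-b)^2/4$. Then $(1+\beta)^2=4\beta+(1-\beta)^2\ge4\beta+4c_1$. Also $\beta<1$ and $\delta\le Ae^{-\ell/2}$. Therefore
$$s_*\ge1+\beta+\frac{4+2c_1}{\ell}.$$
Considering separately $\beta\ge\ell^{-1/2}$ and $\beta<\ell^{-1/2}$, we also get $s_*\ge1+1/(5\sqrt\ell)$.

Let $f=f_{p,j}$ be either of the functions in the statement, and set
$$s=1+p+\frac{j+1+c_1}{\ell}.$$
The first lower bound shows that $s\le s_*$ for $f=\phi_p$, and the second shows it for $f=\psi$. Thus $u^sY(u)$ is nonincreasing on $[u_0,k(R)]$. It follows that $u^sH(u)$ is nonincreasing on $[u_0,\infty)$.

*Step 2: comparison with a stable kernel.* The function $\omega$ in (8) is nonpositive on $(0,z)$ and nonnegative on $(z,\infty)$. Hence
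$$\mathcal Kf(z)\le\int_{u_0}^\infty\omega(u)H(u)\,du\le z^sH(z)\int_{u_0}^\infty\omega(u)u^{-s}\,du.$$
Apply (9) and (10) to each power $|z|^{p+t}$. The pairs $(p+t,s)$ stay in a fixed compact subset of the domain of $Q$. Omitting $u<u_0$ changes $\Theta$ by $O(e^{-(2-s)\sqrt\ell})=O(\ell^{-2})$. We obtain
$$\mathcal Kf(z)\le z^pH(z)\int_0^{t_0}(p+t)t^{j-1}e^{-\ell t}\Big[\Big(t-\frac{j+1+c_1}\ell\Big)Q(p+t,s)+O(\ell^{-2})\Big]dt.$$

After normalisation, the weight $(p+t)t^{j-1}e^{-\ell t}$ is a mixture of gamma laws with shapes $j$ and $j+1$ and rate $\ell$, each conditioned on $[0,t_0]$. Its mean is at most $(j+1)/\ell$, and its second moment is $O(\ell^{-2})$. Since $Q(p+t,s)=Q(p,s)+O(t)$, the average of the square bracket is at most
$$-c_1Q(p,s)/\ell+O(\ell^{-2})<0.\qquad\square$$

## 4. Proof of Theorem 1

Fix $M$ and $T$. Let $\beta(x)=(\alpha(x)-1)_+$, so that the number $\beta$ of Lemma 4 is $\beta(x)\vee\beta(x')$. By (H), there is $A_0\ge1$ such that for $x,x'\in[-M,M]$,
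$$\delta\le A_0|x-x'|^{1/(1+\beta)},\qquad|\beta(x)-\beta(x')|\le C|x-x'|^{1/2}.\tag{14}$$
Take $R$ and $z_*$ from Lemma 4 with $A=2A_0$, and fix $0<d\le z_*/2$.

### A Lyapunov function

Take parameters $0<\varepsilon\le1\le\lambda$ and a small $\eta>0$. Let $\mathcal N$ be a finite $\eta$-dense subset of $[-M,M]$. Define
$$V(x,z)=\min\Big\{\psi^\eta(z),\ \min_{w\in\mathcal N}\big[\lambda\phi^\eta_{\beta(w)}(z)+\varepsilon(x-w)^2\big]\Big\}.$$
Each branch of this minimum is $f^\eta(z)$ plus a nonnegative penalty, where $f=\psi$ or $f=\lambda\phi_{\beta(w)}$.

**Claim.** *Given $\varepsilon$, there is $\lambda$ such that the following holds for all small $\eta$. Let $x,x'\in[-M,M]$ and $z=x-x'$, with $|z|\le d$. Then every branch attaining the minimum $V(x,z)$ satisfies*
$$\mathcal Kf^\eta(z)\le C\lambda\,\ell(\eta)^{b-2}.\tag{15}$$

*Case $|z|>2\eta$.* We have $\mathcal Kf^\eta(z)=\int\mathcal Kf(z-\eta v)\rho(v)\,dv$. Each point $z'=z-\eta v$ satisfies $|z|/2\le|z'|\le3|z|/2$, so Lemma 4 applies at $z'$. This gives $\mathcal K\psi^\eta(z)\le0$.

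If instead the branch indexed by $w$ is minimal, then by (11) and (13),
$$c\lambda\phi_{b-1}(z)+\varepsilon(x-w)^2\le\psi^\eta(z)\le C\ell(z)^{-12}.$$
The bound on the first term forces $\ell(z)$ to be as large as we wish once $\lambda$ is large, uniformly in $\eta$. The bound on the second term and (14) then give
$$\beta(w)\le\beta+C\varepsilon^{-1/4}\ell(z)^{-3}\le\beta+2\ell(z')^{-2}.$$
Lemma 4 again yields $\mathcal Kf^\eta(z)\le0$.

*Case $|z|\le2\eta$.* Put $\Lambda=\ell(\eta)$. Choose $w\in\mathcal N$ within $\eta$ of $x$. Then $|\beta(w)-\beta|\le C\eta^{1/2}$, so the branch indexed by $w$ shows that $V(x,z)\le C\lambda\eta^\beta\Lambda^{-3}$. By (11), every minimal branch therefore has
$$f(\eta)\le C\lambda\eta^\beta\Lambda^{-3}.$$
Use (12) and (5) with $s=1+\beta+1/\Lambda$:
$$\mathcal Kf^\eta(z)\le Cf(\eta)\Big(\frac\delta\eta\Big)^s\int_1^\infty y^{-h_*s}(\log y)^s\,dy=Cf(\eta)\Big(\frac\delta\eta\Big)^s\frac{\Gamma(s+1)}{(h_*s-1)^{s+1}}.$$
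By (14), $(\delta/\eta)^s\le C\eta^{-\beta}$. Also $h_*s-1\ge1/(2\Lambda)$, so the last fraction is at most $C\Lambda^{b+1}$. This proves (15).

### Proof of (a)

Let $X,X'$ have levels $m,n$, where $R\le n\le m\le\infty$, with the same initial value and the same noise. Let $\sigma_1<\sigma_2<\cdots$ be the times of the large atoms, and let $\sigma_0=0$. Put
$$\zeta=T\wedge\inf\{t:|X_t|\vee|X'_t|>M\},$$
$$\xi_i=1_{\{\sigma_i<\zeta\}}|D_{\sigma_i}|,\qquad\xi_i^*=\sup_{\sigma_i\le t<\sigma_{i+1}\wedge\zeta}|D_t|,$$
where an empty supremum is $0$.

We use a consequence of the Meyer–Tanaka formula. For finitely many semimartingales $U^j$, there is a predictable index $j(t)$ minimising $U^j_{t-}$ such that
$$\min_jU^j_t-\sum_j\int_0^t1_{\{j(s)=j\}}\,dU^j_s$$
is nonincreasing. For two processes this follows from $U^1\wedge U^2=U^1-(U^1-U^2)^+$, and the general case follows by induction.

Apply this to the branches of $V(X_t,D_t)$ on the event $\{\sigma_i<\zeta,\ \xi_i\le\eta\}$. Start at $\sigma_i$, and stop at $\sigma_{i+1}\wedge\zeta$ or when $|D|$ first exceeds $d$, whichever is earlier. The drift of a penalty term is at most $2\varepsilon\int_R^\infty y^{-2/b}dy\le C\varepsilon$. The remaining drift of a minimal branch is bounded by (6) and (15).

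Initially $V\le2\psi(\eta)$. If $|z|\ge d$, then $V(x,z)\ge c_d>0$, where $c_d$ does not depend on $\varepsilon,\lambda,\eta$. Since $V\ge0$, taking expectations gives
$$c_d\,\mathbb P(\xi_i\le\eta,\ \xi_i^*>d)\le2\psi(\eta)+T\Big(C\varepsilon+C\lambda\ell(\eta)^{b-2}+C_{\lambda,\eta}\,n^{1-2/b}\Big).$$
The right side becomes arbitrarily small on choosing $\varepsilon$, then $\lambda$, then $\eta$, then $n$.

Let $n\to\infty$ with arbitrary $m\ge n$. We have shown that $\xi_i\to0$ in probability implies $\xi_i^*\to0$ in probability. The latter implies $\xi_{i+1}\to0$ in probability, because $g(\cdot,y)$ is uniformly continuous on $[-M,M]$ for the mark $y$ at time $\sigma_{i+1}$.

Now $\xi_0=0$, and there are finitely many large atoms before $T$. So $\sup_{t<\zeta}|D_t|\to0$ in probability. Since $M$ and $T$ are arbitrary and the processes are locally bounded in probability, uniformly in the level,
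$$\|X-X'\|_T\to0\quad\text{in probability, for every }T.\tag{16}$$

Taking $m$ finite shows that $(Z^n)$ is Cauchy. Its limit $Z$ is càdlàg and adapted to the augmented filtration of $N$. It solves (2), by the continuity of $g$, the bound $|g(x,y)|\le|y|^{-1/b}$ for $|y|>1$, and the Itô isometry.

Taking $m=\infty$ in (16) shows that every solution is the limit of $Z^n$. This is pathwise uniqueness. $\square$

### Proof of (b)

The proof of (a) allows any $\mathcal F_0$-measurable initial value. Thus $Z_{S+\cdot}$ is the limit of the sums (1) started at $Z_S$ and driven by the shifted noise, which is independent of $\mathcal F_S$. Its conditional law is therefore that of the solution started at $Z_S$. So it suffices to treat $S=0$ and $Z_0=x$.

Let $N_r$ be the image of $N$ under $(t,y)\mapsto(t/r,ry)$. It has the same law as $N$. The process $U^r_u=r^{-h(x)}(Z_{ru}-x)$ solves (2) from $0$, with noise $N_r$ and coefficient
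$$g_r(w,y)=\operatorname{sgn}(y)\,r^{h'-h(x)}|y|^{-h'},\qquad h'=h(x+r^{h(x)}w).$$
Let $L^r$ be driven by $N_r$ with the frozen coefficient $g(x,y)$. It has the law of $L^0_{\alpha(x)}$.

Fix $K>1$ and $\kappa>0$. By (H), $(h'-h(x))\log r\to0$ uniformly in $|w|\le K$. Dominated convergence gives
$$E_r:=\int_{|y|>\kappa}\sup_{|w|\le K}|g_r(w,y)-g(x,y)|^2\,dy\to0.$$
Stop when $|U^r|$ first exceeds $K$, and apply Doob's inequality to the marks $|y|>\kappa$. For $0<\varepsilon<1$ this gives
$$\mathbb P(\|U^r-L^r\|_1>\varepsilon)\le2\kappa+\mathbb P(\|L^0_{\alpha(x)}\|_1>K-1)+\varepsilon^{-2}E_r.$$
Let $r\to0$, and then $\kappa\to0$ and $K\to\infty$. $\square$

## 5. Separation below the threshold

Assume the hypothesis of Theorem 2. For $r_0>0$ write $J_i=[x_0-ir_0,x_0+ir_0]$.

**Proposition 5.** *There are positive constants $r_0,R,\kappa,C$ such that the following holds for all large $n$ and all finite $m\ge2n$. Let $X,X'$ have levels $m,n$, the same noise, and arbitrary starting points in $J_1$. Let $\zeta$ be the minimum of $1$, the time of the first large atom, and the first time either process leaves $J_2$. Then*
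$$\mathbb E\int_0^\zeta1_{\{|D_t|\le d\}}\,dt\le C(d+1/n)^\kappa\qquad(d>0).$$

*Proof.* Put $\alpha_0=\alpha(x_0)$ and $\theta=\alpha_0(1-\gamma)$. The hypothesis says that $(\alpha_0-1)_+<\theta<\alpha_0$. Fix $q$ and $\mu$ with
$$(\alpha_0-1)_+<q<\mu<\theta\wedge1.$$

Let $\varepsilon>0$ be small. Constants implicit in $O(\varepsilon)$ depend only on $\alpha_0,\gamma,q,\mu$. Unless stated otherwise, multiplicative constants may also depend on $\varepsilon$ and $\alpha$, but not on $n,m,d$.

Choose $r_0\le1/4$ so that the oscillation hypothesis holds on $J_3$ and $|\alpha-\alpha_0|\le\varepsilon$ there. The oscillation hypothesis then holds for $h$ as well. By (7), we can choose $R$ so that
$$|1/\chi(y)-\alpha_0|\le2\varepsilon\qquad(y\ge R,\ x,x'\in J_3,\ \delta>0).\tag{17}$$
Define $\eta$ by $\eta^{2-\mu}=n^{1-2/\alpha_0}$. Equivalently,
$$n=\eta^{-\nu\alpha_0},\qquad\nu=\frac{2-\mu}{2-\alpha_0}>1.\tag{18}$$

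Let $f(z)=|z|^q$ and $\bar z=|z|\vee\eta$. We have $(f^1)''(0)=-\int f'\rho'>0$. By scaling, there is $c_2\in(0,1]$ such that
$$(f^\eta)''(z)\ge c\,\eta^{q-2}\quad(|z|\le2c_2\eta),\qquad|(f^\eta)''(z)|\le C\bar z^{\,q-2}\quad(z\in\mathbb R).\tag{19}$$

For a small constant $d_0$, let $\mathcal D=\{2^jc_2\eta:j\ge0\}\cap(0,d_0]$. For $d\in\mathcal D$, call a pair $(x,x')\in J_3^2$ *$d$-good* if
$$d/2\le|x-x'|\le3d\quad\text{and}\quad|h(x)-h(x')|\ge\tfrac12d^{\gamma+\varepsilon}.$$
Define the following expected amounts of time before $\zeta$:

- $F_0$, the time during which $|D|\le c_2\eta$;
- $F(d)$, the time during which $d<|D|\le2d$;
- $G(d)$, the time during which $(X,X')$ is $d$-good.

In Steps 1 and 2 we take $x,x'\in J_3$ and $z=x-x'$.

**Step 1: the common noise.** We show that
$$\mathcal Kf^\eta(z)\ge-C\ \text{ for every pair},\qquad\mathcal Kf^\eta(z)\ge c\,d^{\,q-\theta+O(\varepsilon)}-C\ \text{ for }d\text{-good pairs}.\tag{20}$$

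We may assume $\delta>0$. For this step only, redefine $k$ on $(0,R)$ by $k(y)=k(R)(R/y)^{1/\alpha_0}$, and let $Y$ be its inverse on $(0,\infty)$. We have $|\Delta_uf^\eta|\le2u^q$, and $\int_0^Rk^q\le C$ because $q<\alpha_0$. As in (8),
$$\mathcal Kf^\eta(z)\ge\int_0^\infty\omega(u)Y(u)\,du-C,\qquad\omega(u)=(f^\eta)'(z+u)-(f^\eta)'(z-u).$$

Fix $q<s_1<\alpha_0<s_2<1+q$. For $s\in(q,1+q)$ we have $\int|z-\eta v|^{q-s}\rho(v)\,dv\asymp\bar z^{\,q-s}$. Also $\Theta(q,\alpha_0)>0$ by (10). Averaging (9) and its analogue with absolute values against $\rho$ gives
$$\int_0^\infty\omega(u)(u/\bar z)^{-\alpha_0}du\ge c\,\bar z^{\,q},\qquad\int_0^\infty|\omega(u)|(u/\bar z)^{-s_i}du\le C\bar z^{\,q}.$$
By (17), for all $v>0$,
$$\Big|\frac{Y(\bar zv)}{Y(\bar z)}-v^{-\alpha_0}\Big|\le v^{-\alpha_0}\big(e^{2\varepsilon|\log v|}-1\big)\le C\varepsilon\,(v^{-s_1}+v^{-s_2}).$$
The constants in the last two displays do not depend on $\varepsilon$. So for small $\varepsilon$,
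$$\mathcal Kf^\eta(z)\ge c\,\bar z^{\,q}Y(\bar z)-C.$$

For a $d$-good pair, $\bar z\asymp d$ and $k(R)\ge c\delta\ge c'd^{\gamma+\varepsilon}>\bar z$. Hence
$$Y(\bar z)\ge R\big(k(R)/\bar z\big)^{\alpha_0-2\varepsilon}\ge c\,d^{-\theta+O(\varepsilon)}.$$
This proves (20).

**Step 2: the truncation.** By (18), both $y^{-h(x)}$ and $k(y)$ are $o(\eta)$, uniformly for $y\ge n$. Since $m\ge2n$, and by (5),
$$\int_n^my^{-2h(x)}dy=\eta^{2-\mu+O(\varepsilon)},\qquad\int_n^\infty k(y)^2dy\le\delta^2\eta^{2-\mu+O(\varepsilon)}.$$
If $|z|\le c_2\eta$, then $\delta\le\eta^{\gamma/2}$, so the second integral is negligible compared with the first. Therefore (19) gives
$$\mathcal Ef^\eta(z)\ge\begin{cases}\eta^{\,q-\mu+O(\varepsilon)},&|z|\le c_2\eta,\\ -C|z|^{\,q-\mu+O(\varepsilon)},&|z|>c_2\eta.\end{cases}\tag{21}$$

**Step 3: good pairs are visited often.** We show that
$$G(d)\ge d^{\,O(\varepsilon)}F(d)-d^{\alpha_0}\qquad(d\in\mathcal D).\tag{22}$$

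Let $x,x'\in J_2$ with $d<|x-x'|\le2d$. Put $\underline x=x\wedge x'$ and $I=[\underline x+d,\ \underline x+d^{1-\varepsilon}]$. Consider the points $\underline x+d+j|x-x'|$, $j\ge0$, that lie in $I$. They form a progression with at most $d^{-\varepsilon}$ steps, and every point of $I$ is within $2d$ of one of them. The oscillation of $h$ over the progression is therefore at least
$$d^{(1-\varepsilon)\gamma+o(1)}-2d^{\gamma+o(1)}\ge d^\gamma.$$
So along some step $h$ changes by at least $d^{\gamma+\varepsilon}$. That is, there is $u\in[d,d^{1-\varepsilon}]$ with
$$|h(x+u)-h(x'+u)|\ge d^{\gamma+\varepsilon}.$$

Let $r=d^{1+2\varepsilon/\gamma}$, and measure distances between pairs in the maximum norm. Moving a point by at most $3r$ changes $h$ by at most $d^{\gamma+2\varepsilon+o(1)}$. Hence every pair within $3r$ of $(x+u,x'+u)$ is $d$-good. Call a pair *safe* if all pairs within $r$ of it are $d$-good. Then every pair within $2r$ of $(x+u,x'+u)$ is safe.

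Consider the marks $y>0$ with $y^{-h(x)}\in[u,u+r]$. They form a set of measure
$$u^{-\alpha(x)}-(u+r)^{-\alpha(x)}\ge d^{-\alpha_0+O(\varepsilon)}.$$
They satisfy $R<y\le d^{-\alpha_0-\varepsilon}\le n$, by (18) and $c_2\eta\le d\le d_0$. Since $\delta\le d^{\gamma+o(1)}$, they also satisfy
$$k(y)\le d^{1-\varepsilon+\gamma+o(1)}\le r.$$
Each such mark therefore sends $(x,x')$ to a safe pair.

Call $t\in(0,\zeta]$ a *hit* if $X_t-X_{t-}\ge d$ and $(X_t,X'_t)$ is safe. Let $\mathsf H$ be the number of hits. By the compensation formula,
$$\mathbb E\,\mathsf H\ge d^{-\alpha_0+O(\varepsilon)}F(d).$$

Put $\tau=c\,r^{\alpha_0+\varepsilon}$ with $c$ small. After a hit at time $S$, let $S'$ be the minimum of $S+\tau$ and the first time either process is more than $r$ from its position at time $S$. By (4), $\mathbb E(S'-S\mid\mathcal F_S)\ge\tau/2$.

The pair is $d$-good throughout $[S,S')$. These intervals are disjoint for different hits, because $d>2r$. At most one of them extends beyond $\zeta$. Thus
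$$G(d)+\tau\ge\tfrac12\tau\,\mathbb E\,\mathsf H.$$
Since $d^{\alpha_0+O(\varepsilon)}\le\tau\le d^{\alpha_0}$, this proves (22).

**Step 4: summation.** Apply Itô's formula to $f^\eta(D)$ up to time $\zeta$, omitting the final jump if it comes from a large atom. All other jumps of $X$ and $X'$ have size at most $1$, so the final value is bounded. Hence
$$\mathbb E\int_0^\zeta(\mathcal Kf^\eta+\mathcal Ef^\eta)(D_t)\,dt\le C.$$

A pair is $d$-good for at most three values $d\in\mathcal D$. Insert (20), (21) and (22). The terms $d^{\alpha_0}$ from (22) contribute a bounded sum, because $q-\theta+\alpha_0>0$. For some $C_0=C_0(\alpha_0,\gamma,q,\mu)$ we get
$$\eta^{\,q-\mu+C_0\varepsilon}F_0+c\sum_{d\in\mathcal D}d^{\,q-\theta+C_0\varepsilon}F(d)\le C_{d_0}+C\sum_{d\in\mathcal D}d^{\,q-\mu-C_0\varepsilon}F(d).$$
The constant $C_{d_0}$ includes the contribution of $|D|>d_0$, while $c$ and $C$ do not depend on $d_0$.

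Take $\varepsilon$ with $2C_0\varepsilon<\min\{\theta-\mu,\mu-q\}$. Then take $d_0$ so small that the sum on the right is absorbed by half of the sum on the left. With $\kappa_0=(\mu-q)/2$ we obtain
$$F_0\le C\eta^{\kappa_0},\qquad F(d)\le Cd^{\kappa_0}\quad(d\in\mathcal D).$$
Sum over the dyadic scales and recall that $\eta$ is a fixed negative power of $n$. This proves the proposition for $d\le d_0$. For larger $d$ it is trivial, since $\zeta\le1$. $\square$

## 6. Proofs of Theorem 2 and Corollary 3

### Proof of Theorem 2(a)

In Proposition 5 we have $\mathbb P(\zeta<t)\le Ct$ for $t\le1$, by (4). Hence
$$\mathbb P(\|D\|_t\le d)\le Ct+Ct^{-1}(d+1/n)^\kappa.$$
Optimising over $t\le T\wedge1$ gives, uniformly over starting points in $J_1$,
$$\mathbb P(\|D\|_T\le d)\le C_T(d+1/n)^{\kappa/2}.\tag{23}$$
This proves the first assertion when $z_0=x_0$.

Still with $z_0=x_0$, take any subsequence and thin it so that $n_{j+1}\ge2n_j$. By Fatou's lemma, the probability that it converges uniformly on $[0,T]$ is at most
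$$\liminf_j\mathbb P(\|Z^{n_{j+1}}-Z^{n_j}\|_T\le d)\le C_Td^{\kappa/2}.$$
This holds for every $d>0$, so that probability is zero.

Now let $z_0\ne x_0$. There is $y_0\ne0$ with $z_0+g(z_0,y_0)=x_0$. By continuity, there are a bounded open interval $I_0\ni y_0$ and $r_1\in(0,1]$ such that $x+g(x,y)\in J_1$ whenever $|x-z_0|\le r_1$ and $y\in I_0$.

Let $S$ be the time of the first atom with mark in $I_0$. Let $S_1$ be the first time $Z^n$ or $Z^m$ leaves $[z_0-r_1,z_0+r_1]$. By the compensation formula and (4), for a fixed small $t\le T/2$,
$$\mathbb P(S\le S_1\wedge t)=|I_0|\,\mathbb E(S\wedge S_1\wedge t)\ge|I_0|\,t/2.$$
On this event both processes lie in $J_1$ at time $S$, provided $n$ is large. The pair $(Z^m,Z^n)$ is a Markov jump process with bounded rate. Its strong Markov property and (23), with $T/2$ in place of $T$, finish the proof. $\square$

### Proof of Theorem 2(b)

Encode $N$ by the symmetric Cauchy process $\Xi$ that jumps by $1/y$ at each atom $(t,y)$. By (4) and Aldous's criterion [6, Section 16], the triples $(Z^{2n},Z^n,\Xi)$ are tight in $D([0,\infty),\mathbb R^3)$. Their limit points have no fixed times of discontinuity.

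Let $(X,X',\Xi)$ be a limit in law along a subsequence. The increments of $\Xi$ after time $t$ remain independent of the triple up to time $t$. So the associated measure $N$ is Poisson for the augmented joint filtration.

Fix $R\ge1$. Almost surely $\Xi$ has no jump of absolute size exactly $1/R$. Joint Skorokhod convergence therefore gives convergence of the times and sizes of its jumps larger than $1/R$. It also gives convergence of the left limits of the other two coordinates at those times. By (3), the continuity of $g$, and Fatou's lemma,
$$\mathbb E\Big|X_t-z_0-\sum_{(s,y)\in N:\ s\le t,\ |y|\le R}g(X_{s-},y)\Big|^2\le CtR^{1-2/b}.$$
Letting $R\to\infty$ shows that $X$ solves (2). The same holds for $X'$. By (a) and the portmanteau theorem, $\mathbb P(\|X-X'\|_T\ge c)\ge c$. $\square$

### Proof of Theorem 2(c)

Every solution of (2) solves the martingale problem with jump kernel $\alpha(x)|u|^{-1-\alpha(x)}du$. The factor $\alpha(x)\in[a,b]$ is removed by an invertible time change. So Bass's theorem, stated in Section 1, shows that the law of $Z$ is unique.

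The noise is a measurable function of $Z$: a jump of size $u$ at time $t$ corresponds to the mark $\operatorname{sgn}(u)|u|^{-\alpha(Z_{t-})}$. Hence the joint law of $(Z,N)$ is unique. If one solution had the form $\Phi(N)$ with $\Phi$ measurable, then every solution would equal $\Phi(N)$. This contradicts (b). $\square$

### Proof of Corollary 3

If $\gamma\inf\alpha\ge1$, then $\gamma\ge1/\alpha(x)$ for every $x$. So (H) holds and Theorem 1 applies. Otherwise $\gamma\alpha(x_0)<1$ for some $x_0$, and all three parts of Theorem 2 apply. $\square$

### Examples

Let $0<\gamma<1$ and $W(x)=\sum_{j\ge0}B^{-\gamma j}\cos(B^jx)$, where $B>1$. On an interval of length $2\pi B^{-j}$, the $j$th term has oscillation $2B^{-\gamma j}$. The other terms together have oscillation at most
$$\Big(\frac{2\pi}{B^{1-\gamma}-1}+\frac2{B^\gamma-1}\Big)B^{-\gamma j}.$$
For large $B$ this is at most $B^{-\gamma j}$, and so $\operatorname{osc}_IW\asymp|I|^\gamma$ for $|I|\le1$.

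Corollary 3 therefore applies to $\alpha=\alpha_0+cW$, for any $\alpha_0\in(0,2)$ and all small $c>0$. If $\gamma\inf\alpha\ge1$, the sums (1) converge to a self-stabilizing process with this Weierstrass index function. If $\gamma\inf\alpha<1$, they do not converge in probability and (2) has no strong solution.
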